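\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bk}{\operatorname{Bk}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Parametric lines]{Complex algebraic curves.\\ Parametric lines with one self-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible algebraic curves in $\CC^2$ with one place at infinity and first Betti number $1$, up to polynomial automorphisms of the plane. There are 17 series and 5 exceptional curves. Borodzik and \.Zo\l\k{a}dek gave such a classification under a conjectural bound on the codimensions of singularities. We assume no such bound. The complement of the curve has Euler characteristic $1$, so a logarithmic $1$-form has a single zero, and the residue theorem at this zero replaces the conjecture.
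\end{abstract}

\maketitle

\section{The result}

An irreducible curve $\cC\subset\CC^2$ with first Betti number $1$ is either homeomorphic to $\CC^*$ (an \emph{annulus}) or a \emph{parametric line with one self-intersection}. The latter means that $\cC$ is the image of a polynomial map $t\mapsto(x(t),y(t))$ which identifies exactly one pair of distinct values of $t$. The two branches at the self-intersection may be singular or tangent, and arbitrary cusps are allowed elsewhere. Two such curves are \emph{equivalent} if they differ by a polynomial automorphism of $\CC^2$ and an affine change of $t$.

\medskip
\textbf{Main Theorem.} \emph{Every parametric line with one self-intersection is equivalent to a curve from the following list, and every curve on the list has exactly one self-intersection. Unless stated otherwise, $k\ge0$ and $n\ge1$.}
\begin{itemize}
\item[(a)] $x=t^2$, $y=t^{2k+1}(t^2-1)^n$;
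\item[(b)] $x=t^p$, $y=t^n(t-1)$, \emph{where $(p,\,n\bmod p)$ is one of} $(3,1)$, $(4,1)$, $(4,2)$, $(6,2)$, $(6,3)$;
\item[(c)] $x=t^a(t-1)^b$, $y=t^c(t-1)^d$ \emph{with $a,b,c,d\ge1$, where either $|ad-bc|$ equals one of $\gcd(a,c)$, $\gcd(b,d)$, $\gcd(a+b,c+d)$, or $a,b,c,d$ are even and} $|ad-bc|=4$;
\item[(d)] $x=t^2(t-1)$, $y=x^kt(3t-4)$, $k\ge1$;
\item[(e)] $x=t^3(t-1)$, $y=x^kt(2t-3)$, $k\ge1$;
\item[(f)] $x=t^{2n+1}(t-1)^{2n-1}$, $y=x^kt^n(t-1)^{n-1}(2t-1)$, $(n,k)\ne(1,0)$;
\item[(g)] $x=[t(t-1)]^{2n}$, $y=x^k[t(t-1)]^n(2t-1)$;
\item[(h)] $x=t^{2n+2}(t-1)^{2n}$, $y=x^kt^{n+1}(t-1)^n(2t-1)$;
\item[(i)] $x=[t(t-1)]^3$, $y=x^kt(t-1)(6t-3-\sqrt{-3})$;
\item[(j)] $x=[t(t-1)]^{2n+1}$, $y=x^k[t(t-1)]^n(2t-1)$;
\item[(k)] $x=t^4(t-1)^2$, $y=x^kt^2(t-1)(3t-1)$;
\item[(l)] $x=t^3-3t$, $y=t^4-2t^2$;
\item[(m)] $x=t^3-3t$, $y=t^5+2\sqrt{-2}\,t^4-11\sqrt{-2}\,t^2-\frac{37}4t$;
\item[(n)] $x=t^3-3t$, $y=t^5-10t^4-80t^2-205t$;
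\item[(o)] $x=t^3-3t$, $y=t^5+\frac72t^4+t^2+11t$;
\item[(p)] $x=t^3-3t$, $y=t^5+\frac52t^4-5t^2-5t$.
\end{itemize}

\medskip
\textbf{Commentary.} Call a curve isomorphic to $\CC$ a \emph{good line} for $\cC$ if it meets $\cC$ in exactly one point. In (a)--(k) the line $x=0$ is good. In (c)--(k) it passes through the self-intersection, which is the image of $t=0$ and $t=1$. The curves (d) and (e) have one further cusp. The linear factor of $y$ produces a degeneration at infinity in (f), (j), (k), and an additional contact of the two branches in (g), (h), (i). The singularities of (l)--(p) are, in this order,
\[
A_1+2A_2,\quad A_7,\quad A_3+A_4,\quad A_1+A_6,\quad A_1+A_2+A_4 .
\]
Thus these curves have no moduli, and only (l) and (p) have three singular points. The series overlap for special values of the parameters; we have not removed the repetitions.

If (b) is counted as five series and (c) as three, there are 17 series. The conditional list of [BZI] has 16, and to our knowledge (k) is new. It is easy to check by hand. Put $w=t^2(t-1)$. Two distinct parameters outside $\{0,1\}$ with the same image must have the form $\frac13\pm v$ and opposite values of $w$. But $w(\frac13+v)+w(\frac13-v)=-\frac4{27}$. Replacing $x$ by $1/x$ turns (k) into the annuli $x=(t-1)^6t^{-2}$, $y=x^k(t-1)^2(t+2)t^{-1}$. For $k\ge1$ we do not find these in the arXiv version of [BZII].

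\medskip
Curves with first Betti number $0$ are described by the theorems of Abhyankar--Moh--Suzuki [AM], [Su1] and Zaidenberg--Lin [ZL]: they are equivalent to a line or to $x^k=y^l$. Borodzik and \.Zo\l\k{a}dek took up the next case in [BZI] (parametric lines) and [BZII] (annuli). They assumed a \emph{regularity condition}, which bounds the sum of the codimensions of the singularities by the number of parameters. The Bogomolov--Miyaoka--Yau inequality gives weaker bounds [BZIII], and the classification remained conjectural, see [Bo]. The Main Theorem settles the case of parametric lines. We do not classify annuli here. For smooth annuli see [CKR] and [KPR]; our good lines are the analogue of the good asymptotes of [CKR].

\medskip
Let $f=0$ be the equation of $\cC$, and let $(X,D)$ be a log smooth completion of $U=\CC^2\setminus\cC$. In coordinate-free form the regularity condition is a Riemann--Roch consequence of $H^0(2K+D)=0$, compare [Or]. We prove this vanishing along the way. Since $U$ has Euler characteristic $1$, the form $df/f$ has a single zero, and every section of $2K+D$ must vanish there. If there is a good line, the same applies to the forms $df/f-s\,dx/x$, and this forces $H^0(2K+D)=0$. The double points are then counted in the spirit of [BZI]. If there is no good line, we run Palka's minimal model program for $K+\frac12D$ [Pa], and use the zero of $df/f$ to construct subsheaves of $\Omega^1(\log D)$ which violate the Bogomolov--Sommese theorem. Varieties with one critical point are studied for other purposes in [Hu]. The Bogomolov--Sommese theorem is applied to obstruction spaces in [HP].

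Section 2 contains three general lemmas. Sections 3--6 treat four types of curves and together prove the Main Theorem.

\section{Estimates}

We write $e(\cdot)$ for the topological and $\chi(\cdot)$ for the holomorphic Euler characteristic. Let $X$ be a smooth projective rational surface with canonical divisor $K$, and let $D$ be a simple normal crossing (snc) divisor with $W=X\setminus D$ affine. The bundle $V=\Omega^1_X(\log D)$ has $\det V=K+D$ and $c_2(V)=e(W)$. The number $h^0(2K+D)$ depends only on $W$, and it does not decrease when a curve is removed from $W$.

\medskip
\textbf{2.I. Forms with one zero.}

\medskip
2.1. \textbf{Lemma.} \emph{Let $e(W)=1$, and let $\omega\in H^0(V)$ have only isolated zeros. Then $\omega$ has exactly one zero $o$, and:}
\begin{itemize}
\item[(i)] \emph{all sections of $2K+D$ vanish at $o$, and $\omega\wedge\cdot:H^0(V\otimes K)\to H^0(2K+D)$ is an isomorphism;}
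\item[(ii)] \emph{if $N$ is an effective divisor through $o$ and $H^1(2K+D-N)=0$, then $K+D-N$ is not big.}
\end{itemize}

\emph{Proof.} As $c_2(V)=1$, there is one simple zero, and we have the Koszul sequence
\[
0\to\cO\to V\to I_o(K+D)\to0 .
\]
By the residue theorem [GH], a section of $K+\det V$ which vanishes at all zeros of $\omega$ but one vanishes at the last one as well. This is the first claim of (i). For the second, twist by $K$ and use $H^0(K)=H^1(K)=0$. In (ii), Serre duality gives $H^1(N-K-D)=0$, so the equation of $N$ lifts to a nonzero map $\cO(K+D-N)\to V$. By the Bogomolov--Sommese theorem [EV, 6.9] no big line bundle maps nontrivially to $V$. \qed

\medskip
A form with nonzero residue along a component of $D$ has no zero on that component. So if all residues of $\omega$ are nonzero, its zeros form a compact subset of $W$ and are isolated.

\medskip
\textbf{2.II. Suzuki's formula.} Let $\varphi:W\to\CC^*$ be nonconstant, and choose $X$ so that $\varphi$ extends to a morphism. Assume that no fibre has a connected component isomorphic to $\CC$. A fibre close to $\varphi^{-1}(c)$ consists of the following pieces.
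\begin{itemize}
\item For each component $\Theta$ of $\varphi^{-1}(c)$, of multiplicity $m_\Theta$, an unramified $m_\Theta$-fold cover of $\Theta^\circ$. Here $\Theta^\circ$ is $\Theta$ without the singular points of the reduced fibre.
\item For each such singular point $P$, the Milnor fibre $\Sigma_P$.
\item For each connected component $T$ of the intersection of $D$ with the closed fibre, the part $\Sigma_T\subset W$ lying near $T$.
\end{itemize}

2.2. \textbf{Lemma} (compare [Su1]). \emph{Summing over all $c\in\CC^*$ we have}
\[
e(W)=\sum_\Theta(m_\Theta-1)\bigl(-e(\Theta^\circ)\bigr)+\sum_P\bigl(1-e(\Sigma_P)\bigr)+\sum_T\bigl(-e(\Sigma_T)\bigr).
\]
\emph{All terms are nonnegative. A point $P$ contributes at least $1$, and at least $2$ unless it is an ordinary node of the reduced fibre. Every component of $\Sigma_T$ has a puncture on $D$.}

\emph{Proof.} The formula follows from additivity and $e(\CC^*)=0$. By assumption $e(\Theta^\circ)\le0$. The components of $\Sigma_P$ are not discs, and they are annuli only at a node. Since $D$ is connected, $T$ meets a component of $D$ on which $\varphi$ is not constant, so $\Sigma_T$ has a puncture. The monodromy permutes the components of $\Sigma_T$ transitively, so each has a puncture and $e(\Sigma_T)\le0$. \qed

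\medskip
\textbf{2.III. Hidden double points.} Let $\Gamma$ be a reduced germ with $\rho$ branches which meets a smooth boundary curve $L$ with multiplicity $g$. Resolve $L+\Gamma$, and let $m_j$ be the multiplicities of $\Gamma$ at the centres. A centre is \emph{free} if it lies on only one component of the total transform of $L$, and a \emph{corner} otherwise. Put
\[
\nu=\sum_{\text{free}}(m_j-1).
\]
Thus $\nu=0$ exactly when $\Gamma$ is smooth. The next inequality is a version of the basic estimate of [BZI].

\medskip
2.3. \textbf{Lemma.} \emph{The resolution increases $K(K+D)$ by $g-\rho+\nu$, where $D$ is the reduced total transform of a boundary containing $L+\Gamma$. Moreover, $2\delta(\Gamma)\le g\nu$.}

\emph{Proof.} A free blow-up increases $K(K+D)$ by $m_j-1$. It preserves the intersection number of $\Gamma$ with the reduced transform of $L$. A corner blow-up increases $K(K+D)$ by $m_j$ and lowers that intersection number by $m_j$. The final intersection number is $\rho$, which proves the first claim.

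Take a free centre of multiplicity $m$ and local intersection number $g'\le g$, together with the corners which follow it before another free centre. After these blow-ups the intersection number is at most $m$, so $\sum m_j\ge g'$ over this group. If a germ meets two transverse curves with multiplicities $u$ and $v$, then induction gives $\sum m_j^2\le uv$ over the corners. Hence $\sum m_j^2\le m^2+(g'-m)m=g'm$ over the group. So the group contributes at most $g(m-1)$ to $2\delta=\sum m_j(m_j-1)$. \qed

\section{Curves with a good line}

By [AM], [Su1] we may assume that the good line is $x=0$. Then $x=t^p$ or $x=t^a(t-1)^b$, where in the second case $t=0,1$ give the self-intersection. If $\deg x=2$, we may assume $x=t^2$.

\medskip
\textbf{3.I. The case $x=t^p$.}

\medskip
3.1. \textbf{Lemma.} \emph{These curves give items (a) and (b).}

\emph{Proof.} Let $I$ be the set of exponents in $y$ not divisible by $p$. The other terms can be removed. Let $\{t_0,\zeta_0t_0\}$ be the self-intersection. For $\zeta^p=1$, $\zeta\ne1,\zeta_0^{\pm1}$, the polynomial $y(\zeta t)-y(t)$ is a nonzero monomial. For $\zeta=\zeta_0$ it is a monomial times a positive power of $t-t_0$, or of $t^2-t_0^2$ if $\zeta_0=-1$. So $|I|\ge2$, and every primitive $p$-th root of unity equals $\zeta_0^{\pm1}$. Hence $p\in\{2,3,4,6\}$.

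For $p=2$ we get (a). Otherwise $I$ consists of consecutive integers. For $p=4,6$ exactly one of them is odd, and for $p=6$ exactly one is prime to $3$. This gives (b). The converse follows from the same description. \qed

\medskip
\textbf{3.II. The regularity condition.} Put $U'=U\setminus\{x=0\}$. Then $e(U')=1$.

\medskip
3.2. \textbf{Proposition.} \emph{For every snc completion $(X,D)$ of $U'$ we have $H^0(2K+D)=0$.}

\emph{Proof.} Construct $X$ from $\PP^1\times\PP^1$ by blow-ups over $x=0$, over $x=\infty$ and over the singular points of $\cC$. Along the components of $D$ in the fibres $x=0,\infty$ we have $\ord x\ne0$. Along the other components $\ord x=0\ne\ord f$.

Put $\omega_s=df/f-s\,dx/x$ and $\omega_\infty=dx/x$. For irrational $s$ all residues are nonzero, so $h^0(V\otimes K)=h^0(2K+D)$ by Lemma 2.1. Suppose this number is positive. Then some member $\omega_s\wedge\cdot$ of our pencil of square matrices has a kernel. An element of the kernel has the form $\sigma\omega_s$ with $0\ne\sigma\in H^0(K+Z)$, where $Z$ is the divisor of zeros of $\omega_s$.

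For $s=\infty$ the divisor $K+Z$ has degree $-2$ on the fibres of $x$, which is impossible. So $s$ is finite and $H^1(\cO_Z)=H^0(K+Z)^*\ne0$. In particular $s=l/k$ is rational. Let $\Theta$ be a connected component of the support of $Z$. We show that every cycle on $\Theta$ has $H^1=0$, which is a contradiction.

The curve $\Theta$ misses the components of $D$ with nonzero residue. If $\Theta\subset D$, it therefore lies in a fibre of $x$, and we are done. Otherwise $\Theta$ contains a multiple component of a fibre of $\varphi=f^kx^{-l}:U'\to\CC^*$. The function $x$ is nonconstant on this component, so $\Theta$ meets $D$ in two different sets $T$, lying over $x=0$ and $x=\infty$.

Let $\Sigma\subset U'$ be the part of a nearby fibre of $\varphi$ which lies near $\Theta$. Each component of $\Sigma$ has at least two punctures. The terms in Lemma 2.2 add up to $1$. Hence there are two possibilities.
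\begin{itemize}
\item $e(\Sigma)\ge-1$.
\item $e(\Sigma)=-2$, the only nonzero term comes from a double component with three ends, and all $\Sigma_T$ are unions of punctured discs. Then $\Sigma$ has at least three punctures.
\end{itemize}
In both cases the components of $\Sigma$ have genus $0$.

Blow up so that the fibre is snc near $\Theta$. Its branches which do not belong to $\Theta$ have multiplicity one. In the weighted dual graph, replace such a branch meeting a curve of multiplicity $m$ by a rational $(-m)$-curve. We obtain a numerical fibre $F$ with $K\cdot F<0$, because $\Sigma$ has genus $0$. Such a graph contracts to a single rational $0$-curve, so it is the graph of a fibre of a ruling. Thus all positive cycles on the preimage of $\Theta$ have $\chi\ge1$. By Artin's criterion [Ar, 1.7] they all have $H^1=0$. \qed

\medskip
\textbf{3.III. The case $x=t^a(t-1)^b$.} Let $a\ge b$ and $p=a+b\ge3$. Write
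\[
y=t^c(t-1)^dQ(t),\qquad c,d\ge1,\quad Q(0)Q(1)\ne0,\quad m=\deg Q,\quad q=c+d+m .
\]
Put $s_0=c/a$, $s_1=d/b$, $s_\infty=q/p$. Subtracting positive powers of $x$ from $y$, we arrange successively that:
\begin{itemize}
\item[(N1)] $s_\infty\notin\ZZ$;
\item[(N2)] $s_0\notin\ZZ$ or $s_0>s_\infty$;
\item[(N3)] $s_1$ is not an integer smaller than both $s_0$ and $s_\infty$.
\end{itemize}
Define $g_0=\gcd(a,c)$, $g_1=\gcd(b,d)$, $g_\infty=\gcd(p,q)$, and
\[
\Delta=|ad-bc|,\qquad r=\lceil\max(s_0,s_1)\rceil-\lfloor s_\infty\rfloor-1 .
\]

Take a smooth toric compactification of $\CC^*\times\CC$ whose fan contains the rays $(a,c)$, $(b,d)$, $(-p,-q)$. Choose it so that the neighbours of the ray $(0,1)$ are $(1,\lceil\max(s_0,s_1)\rceil)$ and $(-1,-\lfloor s_\infty\rfloor)$. The curve $\ell=\{y=0\}$ then has $\ell^2=-r-1$. The closure $\bar C$ of $\cC$ meets $\ell$ with multiplicity $m$. It meets the boundary $\partial$ with multiplicities $g_0,g_1,g_\infty$ at $t=0,1,\infty$, away from the corners. The places $0$ and $1$ can have the same image only if $\Delta=0$. The only possible singular point of $\bar C$ off $\partial$ is a cusp $A_{2\nu_*}$ at the simple critical point $t=a/p$ of $x$.

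Let $H=2\delta(\bar C)$. The Newton polygon gives $\bar C^2=\Delta+mp$, so by adjunction
\begin{equation}\tag{3.3}
\Delta+m(p-1)+2=g_0+g_1+g_\infty+H .
\end{equation}
Let $\nu$ be the sum of $\nu_*$ and of the numbers $\nu$ from 2.III at the points of $\bar C\cap\partial$. Since $K+\partial=-\ell$, we have
\[
K(K+\partial+\bar C)=1-r-m-g_0-g_1-g_\infty .
\]
Resolving the cusp adds $\nu_*$ to this number. With Lemma 2.3 we get $K(K+D)=\nu-m-r-2$ on the resolution. There $p_a(D)=2$, so $h^2(2K+D)=0$ and $\chi(2K+D)=\nu-m-r$. Proposition 3.2 and Lemma 2.3 now give
\begin{equation}\tag{3.4}
\nu\le m+r,\qquad H\le G\nu .
\end{equation}
Here $G$ is the largest of $2,g_0,g_1,g_\infty$ and, if $\Delta=0$, of $g_0+g_1$.

\medskip
3.5. \textbf{Lemma.} \emph{If $m=0$, we get item (c).}

\emph{Proof.} Here $\Delta\ne0$. The coordinates along $\partial$ at the three places are powers of $t-1$, $t$ and $1-1/t$, and $dx,dy$ have no common zero outside $t=0,1$. So $H=0$, and (3.3) reads $\Delta+2=g_0+g_1+g_\infty$. The product of any two of the $g_i$ divides $\Delta$. Hence $(g_0,g_1,g_\infty)$ is a permutation of $(\Delta,1,1)$ or equals $(2,2,2)$. Conversely, in these cases the parametrization is birational and $\bar C$ has arithmetic genus $0$. \qed

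\medskip
From now on $m\ge1$. If the larger of the slopes $s_0,s_1$ is $s_i$, and $a_i\in\{a,b\}$ is the corresponding order of $x$, then
\begin{equation}\tag{3.6}
\Delta=a_i\bigl(p(s_i-s_\infty)+m\bigr).
\end{equation}

3.7. \textbf{Lemma.} \emph{We have $s_0\notin\ZZ$, $G\le\gamma:=\max(p/2,2)$ and $r\le0$.}

\emph{Proof.} Suppose $s_0\in\ZZ$. Then $s_0>s_\infty$, so $s_0>s_1$, $r\ge0$ and $G=a$. By (3.6), $\Delta\ge a(pr+g_\infty+m)$. Now (3.3) and (3.4) give $m(p-1)+2\le b+1$, which is false. So $g_0\le a/2$. Also $g_1,g_\infty\le p/2$, and $g_0+g_1\le p/2$ if $\Delta=0$. Hence $G\le\gamma$.

Suppose $r\ge1$, and let $\{i,j\}=\{0,1\}$ with $s_i\ge s_j$. Then
\[
s_i-s_\infty\ge r-1+g_\infty/p+g_i/a_i ,
\]
so $\Delta\ge p(r-1)+g_\infty+pg_i+m$. From (3.3) and (3.4) we get $(p-\gamma)(m+r)+1\le g_j\le p/2$, which is again false. \qed

\medskip
When $m=1$ we write $Q=t-\beta$. The coordinate along $\partial$ at infinity is $y^{p/g_\infty}x^{-q/g_\infty}$. So the branch at infinity is singular exactly when $g_\infty\ge2$ and
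\begin{equation}\tag{3.8}
p(d+\beta)=qb .
\end{equation}
In that case it contributes at least $2\lfloor g_\infty/2\rfloor$ to $H$.

\medskip
3.9. \textbf{Lemma.} \emph{If $m\ge1$ and $\Delta>0$, we get items (d), (e), (f).}

\emph{Proof.} Dividing $y$ by a power of $x$ changes none of the numbers in (3.3) and (3.4), so we may shift $(c,d)$ by multiples of $(a,b)$.

Let $p=3$. All $g_i$ equal $1$, so $\Delta+2m-1=H\le2(m+r)$. Hence $\Delta=1$, $r=0$, and there is a cusp. Shift so that $d=0$ and $c=\pm1$. The condition $r=0$ forces $c=m=1$. The cusp at $t=2/3$ gives $\beta=4/3$, which is (d).

Let $p\ge4$. Since $\Delta\ge g_0g_1\ge g_0+g_1-1$, we have
\[
m(p-1)+1\le g_\infty+H\le\tfrac p2(m+1).
\]
So $m=1$, and all these inequalities are equalities. Thus $g_\infty=H=u:=p/2$, $\nu=1$ and $\Delta=\max(g_0,g_1)\le u$. Shift so that $q=u$, and write
\[
a=u+\alpha,\quad b=u-\alpha,\quad a-2c=1+\kappa,\quad b-2d=1-\kappa .
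\]
Then $0\le\alpha<u$ and $\Delta=|\kappa u-\alpha|$, so $|\kappa|\le1$.

If $\kappa=-1$, then $\alpha=0$ and $u=g_1$ divides $2$. So $a=b=2$, $c=1$, $d=0$, contrary to (N3).

If $\kappa=1$, then $\Delta=b$, $g_1=b/2$ and $g_0\mid2$. So $b=g_0=2$ and $u\ge4$. Only the branch at infinity can supply $H=u$, but (3.8) gives $\beta=0$, a contradiction.

If $\kappa=0$, then $g_0=g_1=\alpha=1$ and $u=2n$ is even. Either the branch at infinity is singular and $\beta=1/2$, or $u=2$ and there is a cusp at $t=3/4$, so $\beta=3/2$. These are (f) and (e). \qed

\medskip
3.10. \textbf{Lemma.} \emph{If $m\ge1$ and $\Delta=0$, we get items (g)--(k).}

\emph{Proof.} Let $n\ge2$ be the denominator of $s=s_0=s_1$, and put $g=g_0+g_1=p/n\ge2$. Now
\[
m(p-1)+2=g+g_\infty+H\le\tfrac p2(m+2),
\]
so $m\le2$. If $m=2$, then $s$ and $s_\infty=s+2/p$ both have denominator $2$, which is impossible. So $m=1$ and $\nu\le1$. From $q=ps+1$ we see that $g_\infty$ is prime to $g$ and divides $n$. Equation (3.3) becomes
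\[
(n-1)g+1=g_\infty+H,
\]
so $H>0$. Since $y^nx^{-ns}=(t-\beta)^n$, the branches at $t=0,1$ are smooth and there is no cusp. Exactly one of the following occurs.

\emph{The branches at $0$ and $1$ meet.} Then $\beta^n=(\beta-1)^n$ and $H=2g_1\le g$. Hence $(n-2)g+1\le g_\infty\le n$. If $n=2$, then $\beta=1/2$ and $g_0-g_1=g_\infty-1\in\{0,1\}$; these are (g) and (h). Otherwise $n=g_\infty=3$, $g=2$ and $s\equiv1/3\pmod1$. The two values $\beta=(3\pm\sqrt{-3})/6$ are exchanged by $t\mapsto1-t$, and we get (i).

\emph{The branch at infinity is singular.} Then (3.8) gives $\beta=b/p$, and $(n-1)g+1\le2g_\infty\le2n$. Either $g=2$ and $g_\infty=n$ is odd, which is (j), or $g=3$ and $n=g_\infty=2$, which is (k). \qed

\medskip
Conversely, the parametrizations (d)--(k) are birational, because $Q$ has a single simple zero. The singularities found above exhaust the number $H$ in (3.3). So these curves have no other self-intersection.

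\section{Curves with an annulus in the complement}

Write $\delta$ for the total $\delta$-invariant of $\cC$. Choose coordinates with $p=\deg x<q=\deg y$ and $p\nmid q$, and let $(p_1,q_1)=(p,q)/\gcd(p,q)$. The knot at infinity has genus $\delta$ and is an iterated cable of the torus knot $(p_1,q_1)$ [Ne]. So
\[
2\delta\ge\gcd(p,q)(p_1-1)(q_1-1).
\]
In particular, $\delta=1$ implies $(p,q)=(2,3)$, and then $\cC$ has a good line.

\medskip
4.1. \textbf{Proposition.} \emph{If $U$ contains a closed curve $E$ isomorphic to $\CC$ or $\CC^*$, then $\cC$ has a good line.}

\emph{Proof.} Let $\bar E=\{g=0\}$ be the closure of $E$ in $\CC^2$. By [AM], [Su1] every curve isomorphic to $\CC$ and closed in $\CC^2$ meets $\cC$. So $E\cong\CC^*$.

Suppose $\bar E=E$. Then $g$ is a nonzero constant on $\cC$. Lemma 2.2 applies to $g$ on $\CC^2\setminus E$, which has Euler characteristic $1$. Hence $\cC$ has a single ordinary node, so $\delta=1$.

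Otherwise $\bar E$ is homeomorphic to $\CC$ and meets $\cC$ in one point. If it is smooth, it is a good line. If not, then by [ZL] we may take $\bar E=\{x^k=y^l\}$ with $2\le k<l$, meeting $\cC$ only at the origin. We assume that neither axis is a good line and derive a contradiction.

Let $S\subset\PP^1$ consist of $\infty$ and the preimages of the origin. Let $n_x,n_y\ge1$ be the numbers of zeros of $x(t),y(t)$ outside $S$. The function $\varphi=x^k/y^l$ of $t$ has degree $N\ge l$, and $\varphi^{-1}(1)\subset S$. By the Riemann--Hurwitz formula,
\[
N+2\le|S|+n_x+n_y\le3+\lfloor N/k\rfloor+\lfloor N/l\rfloor .
\]
This forces $(k,l)=(2,3)$ and $N\in\{3,4,6\}$, with equality throughout. So $S=\{0,1,\infty\}$, the origin is the self-intersection, the other zeros of $x$ and $y$ are simple, and $\varphi$ is ramified only over $0,1,\infty$. For $N=6$ we have $S=\varphi^{-1}(1)$. For $N=3,4$ one point of $S$ is a simple zero or pole of $\varphi$, and the other two form $\varphi^{-1}(1)$. Wherever $\varphi=1$, the order of $y$ is even. Hence $\deg y\ge4$.

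Let $W$ be the normalization of the curve $\varphi(t)=\varphi(s)$ with its diagonal component removed. Let $W^\circ\subset W$ be the part where $t,s\notin S$. Each component of $W^\circ$ has negative Euler characteristic, and
\[
-e(W^\circ)=N(N-1)-n_x(2n_x-1)-n_y(3n_y-1)\le N .
\]
The function $\lambda=x(t)y(s)/x(s)y(t)$ on $W$ satisfies $\lambda^2=y(t)/y(s)$ and $\lambda^3=x(t)/x(s)$. It has no zero or pole on $W^\circ$. If $\lambda=1$ at a point of $W^\circ$, then $t=s$ there, since $\cC$ has no second self-intersection. Such a point is a simple zero of $x$ or of $y$, and there $\lambda^3=-1$ or $\lambda^2\ne1$. So $\lambda$ omits $0,1,\infty$ on $W^\circ$, and the Riemann--Hurwitz formula gives $\deg\lambda^2\le2N$.

Now count the zeros of $y(t)/y(s)$ with $s=\infty\ne t$. Let $\varrho$ be the ramification index of $\varphi$ at $\infty$. If $\varphi(\infty)=1$, there are at least $4(N-\varrho)+2\varrho>2N$ of them. Otherwise $\varrho=1$, and there are at least $4(N-1)>2N$. This is a contradiction. \qed

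\section{Curves with no annulus in the complement}

5.1. \textbf{Proposition.} \emph{If $U$ contains no closed curve isomorphic to $\CC$ or $\CC^*$, then $\deg x\le3$ and $\deg y\le5$ in suitable coordinates.}

\medskip
The proof occupies this section. We may assume $\delta\ge2$.

\medskip
\textbf{5.I. The boundary.} For a component $v$ of a reduced divisor $D$ put $w(v)=-v^2$ and $\beta(v)=v\cdot(D-v)$. A \emph{tip} is a component with $\beta=1$. A \emph{twig} is a chain of components with $\beta\le2$ starting at a tip. The \emph{discriminant} $d(T)$ of a tree $T$ is the determinant of minus its intersection matrix.

For a twig $T$, the bark $\Bk T$ is the $\mathbb{Q}$-divisor on $T$ which has degree $-1$ on the tip and $0$ on the other components. Its coefficients lie in $(0,1)$, and the last one is $1/d(T)$. We put $\ind T=-(\Bk T)^2$, so that $\ind T\ge1/w(\text{tip})\ge1/d(T)$. Contracting $T$ raises the self-intersection of the adjacent curve by at least $1/d(T)$. See [Fu], [Mi].

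Start with the minimal resolution of $\PP(1,p_1,q_1)$. Let $(X,D)$ be the minimal snc completion of $U$ which dominates it, and let $C\subset D$ be the strict transform of $\cC$. Then $D-C$ consists of unimodular trees: one tree $T_1$ at infinity, and one over each singular point. Also $p_a(D)=1$. We use the following standard facts; see [AM], [Ne], [Su2] for the tree $T_1$.
\begin{itemize}
\item The tree $T_1$ contains a unique $(-1)$-curve $v_1$. It meets $C$ and has $\beta(v_1)=3$. The two components of $T_1-v_1$ are negative definite and have coprime discriminants.
\item If $\gcd(p,q)=1$, these two components are twigs, and $v_1$ has positive self-intersection after they are contracted. Otherwise $T_1$ contains at least three tips of $D$.
\item The polynomial $f$ has nonzero order along every component of $D$.
\item A general line $x=\mathrm{const}$ gives a rational $0$-curve $\Phi$ with $\Phi\cdot(D-C)=1$.
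\item Every $(-1)$-curve in $D-C$ meets $C$, and no two of them are adjacent. They have $\beta\in\{3,4\}$, except over an ordinary node.
\item We have $\beta(C)\ge3$, and no twig is attached to $C$. Twigs attached to the same curve have coprime discriminants.
\end{itemize}
Since $\delta\ge2$, we can fix a $(-1)$-curve $v_2$ with $\beta(v_2)\ge3$ in a tree $T_2$ over a singular point. At least one component of $D-v_2$ does not contain $C$.

The divisor $K+D$ is effective. As $U$ contains no line, $P=K+D-\Bk D$ is nef, where $\Bk D$ is the sum of the barks of the maximal twigs. Moreover $P\cdot C>0$. As $U$ has no $\CC^*$-fibration, $P$ is big [Fu], [Mi]. By Kawamata--Viehweg vanishing,
\[
h:=h^0(2K+D)=\chi(2K+D),\qquad (K+D)^2=h-1,\qquad P^2=h-1+\ind D ,
\]
where $\ind D$ is the sum over the maximal twigs. By Lemma 2.1, $df/f$ has a single zero $o\in U$, and \emph{every section of $2K+D$ vanishes at $o$}.

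\medskip
\textbf{5.II. A minimal model.} The next lemma is the form which Palka's program [Pa] takes under our hypothesis.

\medskip
5.2. \textbf{Lemma.} \emph{There is a birational morphism $\pi:X\to Y$ onto a smooth surface, contracting only components of $D-C$, such that $B=\pi(D)$ has only singularities of type $A_k$ and the following holds. Let $\Lambda$ be the sum of the maximal twigs of $(-2)$-curves in $B$, and let $Y\to\bar Y$ be its contraction. Put}
\[
M_0=2K_Y+B,\qquad M=M_0-\Bk\Lambda .
\]
\emph{Then either $M$ is nef, or $\bar Y$ is a Mori fibre space for $K_{\bar Y}+\frac12\bar B$.}

\emph{Proof.} Start with $Y=X$. The pair $(\bar Y,\frac12\bar B)$ is klt, and $M$ is the pull-back of $2K_{\bar Y}+\bar B$. If neither alternative holds, there is a curve $E$ with $M\cdot E<0$ and $E+\Lambda$ negative definite.

If $E\not\subset B$, then $E$ is a $(-1)$-curve with $E\cdot\Lambda\le1$ and $E\cdot(B-\Lambda)\le1$. Then $E\cap U$ is $\CC$ or $\CC^*$, which is excluded. So $E\subset B$. Put $\beta'=E\cdot(B-E-\Lambda)$; this is at least $1$, as $B$ is not negative definite. We have
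\[
M\cdot E=4p_a(E)-4+w(E)+\beta'+\sum\bigl(1-1/d(T)\bigr)<0 ,
\]
where the sum runs over the twigs $T$ of $\Lambda$ meeting $E$. Since these twigs are maximal, $E$ must be a $(-1)$-curve with $\beta'\le2$. It meets at most one twig. Contract $E$ and this twig. The image of $B$ acquires a point of multiplicity $\beta'\le2$, and we repeat the argument.

By the minimality of $X$, the resulting map $\pi$ is the minimal log resolution of $(Y,B)$. In such a resolution every exceptional curve with $\beta\ge3$ has a twig attached. So $C$ is not contracted. \qed

\medskip
Over a point $A_{2l-1}$ with $l\ge2$, the map $\pi$ has a $(-1)$-curve with one twig of $(-2)$-curves; call this curve \emph{tacnodal}. Over a point $A_{2l}$ it has a $(-1)$-curve with two twigs, whose third neighbour is $C$. All contracted tips have $w\le3$. We have
\[
2K+D=\pi^*M_0+Z ,
\]
where $Z\ge0$ is exceptional, $R\pi_*\cO(Z)=\cO_Y$, and $Z$ has coefficient $1$ on the tacnodal curves. In particular $h^0(M_0)=\chi(M_0)=h$. If $v_i$ is not contracted, it remains a $(-1)$-curve with the same $\beta$.

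\medskip
5.3. \textbf{Lemma.} \emph{If $\bar Y$ is a Mori fibre space, the conclusion of Proposition 5.1 holds.}

\emph{Proof.} The components of $\bar B$ generate the class group with one relation, so their number is $\rho(\bar Y)+1$.

Let $\rho(\bar Y)=2$. A general fibre meets $B$ in at most three points, hence in exactly three. Consider a fibre on $Y$ which is not contained in $B$. If it is reducible, it consists of a multiple $(-1)$-curve $E$ and of twigs of $\Lambda$, each attached to a horizontal component of $B$. Suppose that $E$ meets $j\le2$ twigs and meets the horizontal part in $i$ points. Then $j+2i\le3$, so $i+j\le2$, which is excluded. Hence every such fibre is smooth and has three punctures. Since $e(U)=1$, three fibres lie in $B$. Then $\bar B$ has at least four components, a contradiction.

Let $\rho(\bar Y)=1$. Then $B=C+L+\Lambda$, where $L+\Lambda$ is the boundary of $\CC^2$. The twigs of $\Lambda$ are attached to $L$ and have coprime discriminants $d_i$. Unimodularity gives
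\[
L^2+\sum(1-1/d_i)=1\big/\prod d_i ,
\]
and $L^2\ge-1$ because $-K_{\bar Y}$ is ample. So the set of the $d_i$ is $\emptyset$, $\{2\}$ or $\{2,3\}$, and $\bar Y$ is $\PP^2$, $\PP(1,1,2)$ or $\PP(1,2,3)$. Since $-2K_{\bar Y}-\bar B$ is ample, $f$ has weighted degree at most $4$, $6$ or $10$ respectively. After an elementary transformation, $\deg x\le3$ and $\deg y\le5$. \qed

\medskip
It remains to show that $M$ cannot be nef. We assume from now on that it is.

\medskip
\textbf{5.III. Numerical invariants.} Put $\mu=K_Y\cdot M\in\ZZ$ and $\tau=\ind\Lambda$. The Riemann--Roch formula gives $M_0\cdot(K_Y+B)=2h-2$, whence
\begin{equation}\tag{5.4}
M_0^2=2h-2+\mu,\qquad M^2=M_0^2+\tau,\qquad K_Y^2=\mu-h+p_a(B).
\end{equation}
Contract those $v_i$ which survive on $Y$ and have $\beta=3$; they satisfy $M\cdot v_i=M_0\cdot v_i=0$. We get $\pi_1:X\to Y_1$ and a boundary $B_1$, with ordinary triple points in place of these curves. Write $K_1$ for the canonical divisor of $Y_1$. Then
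\begin{equation}\tag{5.5}
K_1^2=\mu-h+1+\sum\delta' .
\end{equation}
The sum runs over the singular points of $B_1$, with $\delta'=\lfloor k/2\rfloor$ for $A_k$ and $\delta'=1$ for a triple point. The curves $v_i$ with $\beta=3$ map to distinct points with $\delta'\ge1$.

Delete from $B$ a tip which is a $(-2)$-curve, and repeat as long as possible. Let $R$ be the deleted part, and put $B'=B-R$ and $M'=2K_Y+B'$. Each step removes a fixed component of the adjoint system and preserves its square and its canonical degree. The divisor $R$ avoids the points blown up by $\pi$, and we regard it also as a part of $D$.

\medskip
5.6. \textbf{Lemma.} \emph{One of the following holds.}
\begin{itemize}
\item[(A)] \emph{$h\ge1$ and $M_0=N+(h-1)F$, where $F$ is a fibre of a ruling (absent if $h=1$). The divisor $N$ is effective, passes through $o$, and satisfies $N^2=-1$ and $N\cdot(K_Y+B)=0$. Moreover, $N-R$ has nonnegative degree on all components of $B'$.}
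\item[(B)] \emph{$h\ge2$, $M$ is big, $M'$ is nef and $\mu\ge-h$. If $h=2$, then $\mu=-1$.}
\end{itemize}

\emph{Proof.} \emph{Suppose that $M$ is not big.} If twigs of $\Lambda$ are attached to a curve $v$, then $M\cdot v$ has denominator $\prod d(T)$, by coprimality. So $M\equiv0$ implies $\Lambda=0$ and $M_0\sim0$. This contradicts the vanishing at $o$.

Hence $M\cdot(K_Y+B)>0$. As $M^2=0$, we get $\mu=2-2h-\tau<0$, and $M\equiv-\frac\mu2F$ for a fibre $F$ of a ruling with $F\cdot B=4$. If $\Lambda=0$, then $|M_0|=|(h-1)F|$ has no base point, a contradiction. Otherwise the denominators show that $\mu$ is odd, and that the twigs of $\Lambda$ are single curves attached to distinct horizontal components. So $\tau\le2$ is odd. Thus $\tau=1$, $h\ge1$ and $\Lambda=r_1+r_2$.

Put $N=M_0-(h-1)F\equiv\frac12(F+r_1+r_2)$. Then $N^2=K_Y\cdot N=-1$, so $N$ is effective. It is the fixed part of $|M_0|$ and therefore contains $o$. The divisor $N-\Lambda\equiv\frac12(F-r_1-r_2)$ has nonnegative degree on the components of $B-\Lambda$. So $R=\Lambda$, and (A) holds.

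\emph{Suppose that $M$ is big.} By Kawamata--Viehweg vanishing,
\begin{equation}\tag{5.7}
h^1(K_Y+M_0)=0,\qquad h^0(K_Y+M_0)=h+\mu\ge0 .
\end{equation}
If $h\le2$ and $\mu\ge0$, then $K_1^2\ge0$ by (5.5), so $-K_1$ is effective. Then $M\cdot K_1=0$, contrary to the Hodge index theorem. So $h\ge1$; moreover $\mu=-1$ if $h=1$, and $\mu\in\{-1,-2\}$ if $h=2$.

A curve on which $2K_Y+B'$ is negative is either a $(-2)$-tip of $B'$ or a $(-1)$-curve. Delete such tips and contract such $(-1)$-curves until the adjoint divisor $L$ is nef. These steps preserve $h^0$. A $(-1)$-curve of degree $-2$ would raise $\chi$ above $h^0$, so it does not occur. Hence each of the $c$ contractions raises the square and the canonical degree by $1$.

If $L\ne0$, then $h+\mu+c=\chi(K+L)\le h^0(K_Y+M_0)$, so $c=0$ and $L=M'$. This applies when $h\ge2$. If moreover $h=2$ and $\mu=-2$, then $M'$ is a fibre of a ruling, and $|M_0|$ has no base point in $U$. This is impossible, so (B) holds.

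If $h=1$, then $M'^2=-1$, so $L=0$ and $c=1$. The contracted curve is not in $B$, because the section of $M_0$ vanishes at $o$. This is true for any order of the steps. Hence $M'$ is nonnegative on the components of $B'$, and (A) holds with $N=M_0$. \qed

\medskip
\textbf{5.IV. Case (A).} We have $H^1(2K+D-\pi^*N)=H^1(Y,(h-1)F)=0$. By Lemma 2.1(ii) the divisor
\[
A=K+D-\pi^*N=-K+Z+(h-1)\pi^*F
\]
is not big. Note that $A^2=h-2$ and $A\cdot\Phi\ge2$.

Put $D'=D-R$. For a component $T$ of $D'$ let $n_T=\pi^*(N-R)\cdot T\ge0$. Then
\[
A\cdot T=T\cdot(D'-T)-2-n_T .
\]
Each of the two components of $T_1-v_1$, and some component of $D-v_2$ not containing $C$, contains a tip of $D'$. Indeed, if $v_i$ is contracted by $\pi$, its neighbours are not in $R$. If it is not, then $M'\cdot v_i\ge0$ says that $v_i\cdot(D'-v_i)\ge3$. So $D'$ has at least three tips, and they are disjoint. Summing over these tips, put
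\[
A'=A-\sum\frac{1+n_T}{w(T)}\,T,\qquad\text{so that}\qquad A'^2=h-2+\sum\frac{(1+n_T)^2}{w(T)} .
\]
For a tip $T$ of $D'$ which is not contracted we have
\begin{equation}\tag{5.8}
\pi^*M'\cdot T=w(T)-3-\varepsilon_T ,
\end{equation}
where $\varepsilon_T=1$ if $T$ meets a tacnodal curve and $\varepsilon_T=0$ otherwise. As $n_T\le\pi^*M'\cdot T$, the coefficients of $A-A'$ are at most $1$. So $A'\cdot\Phi>0$. If $A'^2>0$, then $A'$ is big, hence so is $A$, a contradiction. This settles the case $h\ge2$.

Let $h=1$, so that $N-R=M'$. By (5.8) every tip contributes at least $1/3$ to $A'^2$, except when $w(T)=4$, $n_T=0$ and $\varepsilon_T=1$. In that case $T$ contributes $1/4$, and the $(-2)$-tip at the same tacnodal curve contributes $1/2$. So $A'^2>0$, unless $D'$ has exactly three tips, all with $w=3$ and $n_T=0$.

In this last case $A'^2=0$. The two components of $T_1-v_1$ have coprime discriminants, so one of them is not a single $(-3)$-curve. Its tip then has a neighbour $T'\ne v_1$ which either lies in $R$ or satisfies $T'\cdot(D'-T')=2$. In both cases $A\cdot T'\le0$, so $A'\cdot T'<0$. Then $A'-\epsilon T'$ is big for small $\epsilon>0$, again a contradiction.

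\medskip
\textbf{5.V. Case (B).}

\medskip
5.9. \textbf{Lemma.} \emph{We have $h=2$ and $\beta(v_2)=3$.}

\emph{Proof.} Contract all maximal twigs of $D$, denoting images by bars, and give $\bar v_1,\bar v_2$ the coefficient $\frac12$ in the boundary. The resulting pair is log canonical, and twice its log canonical divisor is effective. Its orbifold Euler number is $1-\frac12P\cdot(v_1+v_2)$. Langer's inequality $(K+\text{boundary})^2\le3e_{\mathrm{orb}}$ [La, Theorem 0.1] gives
\begin{equation}\tag{5.10}
c_1+c_2\le4-h,\qquad c_i=I_i+\tfrac12P\cdot v_i+\tfrac14\bar v_i^{\,2},
\end{equation}
where $I_i$ is the sum of $\ind T$ over the maximal twigs in $T_i$.

With sums over the twigs at $v_i$, we have $P\cdot v_i=\beta(v_i)-2-\sum1/d(T)$ and $\bar v_i^{\,2}\ge-1+\sum1/d(T)$. Hence
\[
c_i\ge\tfrac12\beta(v_i)-\tfrac54+\tfrac34I_i>0 .
\]
In particular $h\le3$. Let $t_i$ be the number of tips of $D$ in $T_i$. There are two improvements.
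\begin{itemize}
\item If $t_1=2$, then $\bar v_1^{\,2}>0$, so $c_1>\frac12+\frac12I_1$.
\item If $\beta(v_2)=4$, then $t_2\ge2$. If moreover $t_2=2$, then $T_2-v_2$ consists of two twigs, of coprime discriminants $d,d'$. So $\bar v_2^{\,2}=-1/dd'\ge-\frac16$ and $c_2\ge\frac{23}{24}+\frac12I_2$.
\end{itemize}

Let $y_i\ge0$ be the degree of $\pi^*M'$ on $T_i\cap(D-R)$. Then $y_1+y_2\le M'\cdot B'=2h-2-\mu$. This bound is $3$ for $h=2$, and at most $7$ for $h=3$. By (5.8), the sum of $w-3$ over the tips of $D$ in $T_i$ is at most $y_i$, since each $\varepsilon_T=1$ is compensated by a $(-2)$-tip. As $1/w\ge(7-w)/12$ for positive integers $w$, we get
\[
I_i\ge\frac{4t_i-y_i}{12},\qquad I_2\ge\frac1{3+y_2}.
\]
Treating $t_i=2$ and $t_i\ge3$ separately, we find
\[
c_1>\frac{20-y_1}{24},\qquad c_2\ge\frac{11-y_2}{24},\qquad\text{and}\quad c_2\ge\frac{31-y_2}{24}\ \text{ if }\ \beta(v_2)=4 .
\]
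So $c_1+c_2>1$ if $h=3$, and $c_1+c_2>2$ if $h=2$ and $\beta(v_2)=4$. Both contradict (5.10). \qed

\medskip
Now $M'$ descends to a nef divisor on $Y_1$, with $M'^2=1$ and $M'\cdot K_1=-1$. By (5.5) and the Hodge index theorem,
\[
K_1^2=\sum\delta'-2\in\{0,1\}.
\]
Put $E=K_1+M'$, so that $M'\cdot E=0$. If $K_1^2=1$, then $E=0$. If $K_1^2=0$, then $E$ is effective with $E^2=-1$, so it contains a $(-1)$-curve orthogonal to $M'$. Contracting that curve and applying the index theorem again, we see that $E$ is this curve. In both cases
\[
B_1-R\sim3M'-2E,\qquad M_0\sim-K_1+E+R .
\]

Some curve $\Gamma\in|-K_1|$ passes through $o$. Indeed, $|-K_1|$ is nonempty, and $o$ lies on $\Gamma+E$ for every member $\Gamma$. If $o\in E$, then $E$ is fixed in $|M'|$, so $|-K_1|$ is a pencil. By (5.7), $H^1(2K+D-\pi_1^*\Gamma)=0$. So $A=K+D+\pi_1^*K_1$ is not big, by Lemma 2.1(ii).

Let $\tilde B$ be the strict transform of $B_1$, and let $a_j$ be the log discrepancies over $Y_1$ of the exceptional curves $E_j$ of $\pi_1$. Then
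\[
A\equiv A_+:=\tfrac13\tilde B+\tfrac23\pi_1^*(E+R)+\sum_j\bigl(a_j-\tfrac23\ord_{E_j}B_1\bigr)E_j .
\]
All points have $\delta'\le2$, so $B_1$ has only triple points and points $A_k$ with $k\le5$. Therefore the numbers $a_j-\frac23\ord_{E_j}B_1$ are nonnegative. They vanish only for the $(-1)$-curves over triple points and over points $A_5$.

Thus $A_+$ is effective and not big, so its support $S$ is negative semidefinite. On the other hand, $D$ minus any one component still spans $\operatorname{Pic}X\otimes\mathbb{Q}$, because $f$ has nonzero order along that component. So $S$ omits at least two components of $D$. Since $\sum\delta'\le3$, these are exactly $v_1$ and $v_2$, and $E+R$ does not pass through their images.

\emph{Suppose that $R=0$.} If $E\ne0$, then $E\cdot B_1=2$, so $E\subset B_1$ by our hypothesis on $U$. Let $\Theta$ be a component of $T_1-v_1$. The part of $A_+$ on $\Theta$ has integral degree on all curves of $\Theta$, and has coefficient $\frac13$ on the neighbour of $v_1$. Hence $3\mid d(\Theta)$. This holds for both components, contrary to coprimality.

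\emph{Suppose that $R\ne0$.} Let $r\subset R$ be a curve meeting $B'$. Then $E\cdot r=M'\cdot r=1$. So $\sum\delta'=2$, and $v_1,v_2$ lie over triple points. The divisor
\[
W=\pi_1^*\bigl(\tfrac13(B_1-R)+\tfrac53E+r\bigr)-v_1-v_2\equiv\pi_1^*(M'+E+r)-v_1-v_2
\]
is effective, has support $S-(R-r)$, and satisfies $W^2=0$. As $S$ is semidefinite, $W$ is orthogonal to all components of $S$. Hence $R=r$, and no connected component of $S$ is negative definite.

Let $G$ be the component of $D-v_1-v_2$ which contains $C$. The other components are negative definite, and there are at least three of them. So $E$ is not in $D$ and meets each of them. As $E\cdot B_1=3$, there are exactly three, and $E$ misses $G$. In particular $v_2$ lies on the cycle of $D$. So $G$ is a tree of rational curves with $G\cdot(D-G)=3$. It is a connected component of $S$, on which $W$ equals $\frac13G$. Thus $G$ is nef, $G^2=0$ and $K\cdot G=-2$. But then $(2K+D)\cdot G=-1$, although $2K+D$ is effective.

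This contradiction shows that $M$ is not nef, and proves Proposition 5.1. \qed

\section{Curves of small degree}

By Propositions 4.1 and 5.1, a curve without a good line has $\deg x\le3$ and $\deg y\le5$. If $\deg x=2$ or $x=t^3$, there is a good line. So we may take $x=t^3-3t$, and
\[
y=t^4+bt^2+ct\qquad\text{or}\qquad y=t^5+at^4+bt^2+ct .
\]
A pair $\{t,s\}$ in a fibre of $x$ is determined by the third root $r$, through $t+s=-r$ and $ts=r^2-3$. We have $t=s$ exactly when $r=\pm2$. Up to sign, $(y(t)-y(s))/(t-s)$ equals
\[
r^3-(6+b)r+c\qquad\text{or}\qquad r^4-ar^3-3r^2+(6a+b)r-9-c .
\]
There is exactly one self-intersection if and only if this polynomial equals
\[
(r-2)^i(r+2)^j(r-\rho)^k,\qquad k\ge1,\quad\rho\ne\pm2 .
\]
The change $t\mapsto-t$ allows us to assume $i\ge j$. If $\rho=\pm1$, the vertical line through the self-intersection is good, so we discard this value.

In degree three the roots add up to $0$. For $(i,j,k)=(1,1,1)$ we get item (l). For $(2,0,1)$ we get $y+4x+1=(t+1)^4$, and for $(0,0,3)$ we get $y+9=(t^2-3)^2$. Both of these curves have a good line. For $(1,0,2)$ we get $\rho=-1$.

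In degree four the second symmetric function of the roots is $-3$. The triples $(1,0,3)$ and $(1,1,2)$ give only $\rho=\pm1$. The remaining solutions are
\[
\begin{array}{c|cccc}
(i,j,k)&(0,0,4)&(2,0,2)&(3,0,1)&(2,1,1)\\ \hline
\rho&\pm\frac12\sqrt{-2}&-7&-\frac52&\frac12
\end{array}
\]
The two signs in the first column are exchanged by $t\mapsto-t$. These are items (m)--(p). Together with Section 3, this proves the Main Theorem. \qed

\medskip
6.1. \textbf{Remark.} We have also shown that $H^0(2K+D)=0$ for the complement of every parametric line with one self-intersection. If there is a good line, this follows from Proposition 3.2. Otherwise $K+\frac12D$ is not pseudoeffective, by Section 5.

\end{document}
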